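\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\title[The Buchdahl bound for Dirac stars]{Sharpness of the Buchdahl bound for static solutions of the Einstein-Dirac system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compactness ratio $2m/r$ of static spherically symmetric solutions of the Einstein-Dirac system. For Vlasov matter, its optimal upper bound is the Buchdahl constant $8/9$. Andr\'easson and Blomqvist \cite{AB} asked whether this bound is also sharp for Dirac matter. We prove that it is. For a filled shell of $2k$ fermions, the supremum of the ratio is $\frac89-(\frac4{27}+o(1))(\frac{\log k}{k})^{2/3}$ as $k\to\infty$, and ground states realize this expansion. For any number of shells, we show that $2m/r\le\frac89+Cr^{-1/3}$, where $r$ is measured in Compton wavelengths. No energy condition is assumed.
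\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and setup}
General relativity limits the mass that a static body can hold within a given radius. Consider a static spherically symmetric metric
$$-b(r)^2dt^2+\frac{dr^2}{w(r)^2}+r^2d\Omega^2,\qquad b>0,\quad w=\sqrt{1-\frac{2m(r)}{r}}>0.$$
Let $\rho$, $p$ and $p_\perp$ be the energy density, the radial pressure and the tangential pressure, each multiplied by Newton's constant. The Einstein equations reduce to
\begin{equation}\label{Einstein}
m'=4\pi r^2\rho,\qquad \frac{b'}{b}=\frac{m+4\pi r^3p}{r^2w^2}.
\end{equation}
In 1959, Buchdahl \cite{B} proved that an isotropic fluid with non-increasing density satisfies
\begin{equation}\label{Buchdahl}
\sup_{r>0}\frac{2m(r)}{r}\le\frac89.
\end{equation}
For a given matter model, one may ask whether \eqref{Buchdahl} holds and whether its constant can be lowered.

\subsubsection{Einstein-Vlasov formulation}
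In kinetic theory, a static star is a cloud of particles on geodesics. A particle with unit rest mass, radial momentum $\xi$ and angular momentum $L$ has the local Hamiltonian
\begin{equation}\label{Hamiltonian}
b(r)\sqrt{1+\xi^2+L^2/r^2}.
\end{equation}
If its velocity is $v$, then it contributes to $\rho$, $p$ and $\rho-p-2p_\perp$ in the proportions $1$, $v_r^2$ and $1-|v|^2$. Hence
\begin{equation}\label{energy conditions}
\rho\geq0,\qquad p\geq0,\qquad \rho-p-2p_\perp\geq0.
\end{equation}
For this model, both questions are settled.

\begin{theorem}[Andr\'easson \cite{A1,A2}]\label{classical theorem}
The following hold.
\begin{enumerate}[$(i)$]
\item A regular static spherically symmetric solution of the Einstein equations with \eqref{energy conditions} satisfies \eqref{Buchdahl}.
\item There are static solutions of the Einstein-Vlasov system, supported in thin shells, for which $\sup 2m/r$ is arbitrarily close to $8/9$.
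\end{enumerate}
\end{theorem}

A short proof of $(i)$ is due to Karageorgis and Stalker \cite{KS}.

\subsubsection{Einstein-Dirac formulation}
For the quantum model, we use the equations of \cite{FSY,LHHD}. We set $\hbar$, the speed of light and the fermion mass equal to one. Thus lengths are measured in Compton wavelengths, and Newton's constant $G>0$ is a free parameter.

A \emph{shell} consists of $2|k_j|$ fermions with total angular momentum $|k_j|-\frac12$ and a common energy $E_j>0$. Here $k_j\in\mathbb Z\setminus\{0\}$, and its sign gives the parity. The real radial functions $f_j,g_j$ satisfy
\begin{equation}\label{Dirac}
wf_j'=\frac{k_j}{r}f_j-\Big(\frac{E_j}{b}+1\Big)g_j,\qquad
wg_j'=\Big(\frac{E_j}{b}-1\Big)f_j-\frac{k_j}{r}g_j,
\end{equation}
and are normalized by $\int_0^\infty(f_j^2+g_j^2)\frac{dr}{bw}=1$. With $\gamma_j=2|k_j|G$, the stress tensor of finitely many shells is
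\begin{equation}\label{stress}
\begin{gathered}
4\pi r^2\rho=\sum_j\frac{\gamma_jE_j}{b^2}(f_j^2+g_j^2),\qquad
4\pi r^2p_\perp=\sum_j\frac{\gamma_jk_j}{rb}f_jg_j,\\
4\pi r^2(\rho-p-2p_\perp)=\sum_j\frac{\gamma_j}{b}(f_j^2-g_j^2).
\end{gathered}
\end{equation}
A \emph{Dirac star} is a solution of \eqref{Einstein}, \eqref{Dirac} and \eqref{stress} on $(0,\infty)$ with a regular center,
\begin{equation}\label{center}
m=O(r^3),\qquad f_j,g_j=O(r^{|k_j|}),\qquad b\to b(0)\in(0,\infty)\qquad\text{as }r\to0,
\end{equation}
such that $b\to1$ and $m$ stays bounded as $r\to\infty$. A Dirac star with a single shell is a \emph{ground state} if $k>0$ and $f$ has no zero in $(0,\infty)$.

Such solutions were first computed by Finster, Smoller and Yau \cite{FSY} for two fermions. Stuart \cite{St} and Rota Nodari \cite{RN} constructed them rigorously near the Newtonian limit, where $2m/r$ is small. Leith, Hooley, Horne and Dritschel \cite{LHHD} computed strongly relativistic ground states with $\kappa=2k\le90$ fermions.

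Theorem \ref{classical theorem} does not apply to Dirac stars. For a single shell, the last condition in \eqref{energy conditions} fails at each zero of $f$. Moreover, Andr\'easson and Blomqvist \cite{AB} found numerically that the radial pressure can be negative. They observed that the computed solutions nevertheless obey \eqref{Buchdahl}, and they left as an open question whether the bound is sharp for the Einstein-Dirac system. Recently, Boatto, Paranjape, Pessanha and Zarro \cite{BPPZ} recovered the constant $8/9$ from a WKB calculation in a prescribed metric. We know of no rigorous result in either direction for the self-consistent problem.

\subsection{Statement of the main result}
For an integer $k\geq1$, let $\Gamma_k$ be the supremum of $2m(r)/r$ over all $r>0$, all $G>0$ and all Dirac stars with a single shell of $2k$ fermions. Both parities and all excited states are included. Our main theorem answers the question in \cite{AB} affirmatively, and identifies the leading quantum correction.

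\begin{theorem}\label{main theorem}
As $k\to\infty$,
\begin{equation}\label{expansion}
\Gamma_k=\frac89-\Big(\frac4{27}+o(1)\Big)\Big(\frac{\log k}{k}\Big)^{2/3}.
\end{equation}
Moreover, for all large $k$ and every $y_0\geq k$, there is a ground state with $E/b(0)=y_0$. Uniformly over all such ground states, $\sup_r 2m/r$ has the expansion \eqref{expansion}.
\end{theorem}

For an arbitrary Dirac star, the Buchdahl bound holds up to a semi-classical error. We set
$$\lambda=\sqrt{\min_jk_j^2+r^2}.$$

\begin{theorem}\label{general theorem}
There is a universal constant $C$ such that every Dirac star satisfies
$$\frac{2m(r)}{r}\le\frac89+C\lambda^{-1/3}\qquad\text{for all }r>0.$$
\end{theorem}

\begin{remark}
\begin{enumerate}[$(i)$]
\item By Theorem \ref{main theorem}, there is $k_0$ such that all single-shell Dirac stars with $|k|\geq k_0$ satisfy \eqref{Buchdahl} strictly. The constant $8/9$ cannot be lowered, even for the ground states considered in \cite{AB,LHHD}.
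\item The constant in Theorem \ref{general theorem} does not depend on $G$, on the number of shells or on their energies. The proof allows arbitrary weights $\gamma_j>0$, and hence partially occupied shells.
\item We do not compute $k_0$. We also do not decide whether \eqref{Buchdahl} holds without an error term for small $|k|$, or for several shells. The sharpness of the constant does not depend on these questions.
\end{enumerate}
\end{remark}

The auxiliary kinetic state in Section 4 is modeled on an idea of Hong, Jin and Seok \cite{HJS}. Building on \cite{CHS}, they identified the semi-classical limit of Hartree-Fock white dwarfs with Vlasov-Poisson ones. Their idea is to build an auxiliary state of one model from the self-consistent field of the other. The two states share a local Hamiltonian, so they can be compared by Weyl's law once the field is known to be uniformly regular.

We work with the Einstein equations, with $1/\lambda$ as the semi-classical parameter. For the upper bounds, we place classical particles on the energy surfaces of \eqref{Hamiltonian}, using the metric of the Dirac star. This auxiliary kinetic state satisfies \eqref{energy conditions}, and the comparison transfers these conditions to the Dirac star in an averaged form. For sharpness, we use a bound of Weyl type: only a bounded phase space area can lie below the energy of a ground state. The metric can meet this constraint only by forming a thin shell, like those in \cite{A1}.

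Two features of our setting differ from \cite{HJS}. First, we have no energy minimization, and we use in its place the differential identity behind \cite{A2,KS}. Second, the densities of almost extremal stars are unbounded, so the field is only uniformly Lipschitz. The logarithm in \eqref{expansion} comes from this concentration. The ratio $2m/r$ peaks in the tunneling tail of the shell, where $4\pi r^2\rho$ has dropped from order $k^{2/3}$ to order one.

\subsection{Notations}
We use the variable $\tau$ with $d\tau=dr/(rw)$, and a dot denotes $d/d\tau$. For a Dirac star, $\tau$ ranges over $\mathbb R$. The symbol $b(0)$ always means the value at the center. The letters $C,c$ denote universal positive constants, and further dependence is shown by a subscript. We write $x_+=\max\{x,0\}$. For a single shell, we set
$$\epsilon=|k|^{-2/3},\qquad \ell=\Big(\frac{\log|k|}{|k|}\Big)^{2/3}.$$

\subsection{Outline of the paper}
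Section 2 collects identities for the matter and the metric. Section 3 proves uniform regularity of the metric and decay in the classically forbidden region. Section 4 compares Dirac stars with kinetic matter and proves Theorem \ref{general theorem}. Theorem \ref{main theorem} is proved in Section 5. The appendix supplies the ground states that it needs.

\section{Key identities}

\subsection{Identities for one shell}
We fix a shell and omit its index. Let $q=\dot b/b$, so that $\dot r=rw$ and $(rb)^{\cdot}=rb(q+w)$. We introduce Pr\"ufer variables and a reference angle $|\alpha|<\frac\pi2$ by
$$(f,g)=\psi\Big(\cos\frac\theta2,\sin\frac\theta2\Big),\qquad (r,k)=\Lambda(\cos\alpha,\sin\alpha),\qquad\varphi=\theta-\alpha.$$
Here $\Lambda=\sqrt{k^2+r^2}\geq\lambda$, and $\psi>0$ by uniqueness for \eqref{Dirac}. The classical potential, divided by the energy, is
$$U=e^V=\frac bE\sqrt{1+\frac{k^2}{r^2}}=\frac{b}{E\cos\alpha}.$$
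Thus $\{U>1\}$ is the classically forbidden region. Let $R$, $P$ and $S$ be the contributions of the shell to $4\pi r^2\rho$, $4\pi r^2p$ and $4\pi r^2(\rho-p-2p_\perp)$. We also set
$$N=UR=\frac{\gamma\Lambda\psi^2}{rb},\qquad \Delta=N-R\cos\varphi.$$
By \eqref{stress},
\begin{equation}\label{PS}
R=\frac{\gamma E\psi^2}{b^2},\qquad P=R-N\cos\varphi,\qquad S=N\cos\alpha\cos\theta.
\end{equation}

\begin{lemma}[Matter identities]
We have $\dot\alpha=-w\sin\alpha\cos\alpha$, $\dot\Lambda=\Lambda w\cos^2\alpha$ and $\dot V=q-w\sin^2\alpha$. Moreover,
\begin{gather}
\dot\psi=-\Lambda\psi\sin\varphi,\qquad \dot\theta=2\Lambda(U^{-1}-\cos\varphi)=\frac{2\Lambda P}{N},\label{Prufer}\\
(\gamma\psi^2)^{\cdot}=-2rbN\sin\varphi,\qquad
(\gamma\psi^2\sin\varphi)^{\cdot}=-2rb\Delta-rb\,\frac{\dot\alpha N\cos\varphi}{\Lambda},\label{divergence}\\
(rbP)^{\cdot}=-rb\big((q-w)R+wS\big),\label{conservation}\\
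\ddot\psi\geq\big(\Lambda^2(1-U^{-2})-\Lambda\big)\psi.\label{convexity}
\end{gather}
\end{lemma}

\begin{proof}
The first three formulas follow from $\dot r=rw$. Let
$$H=\frac{rE}{b}(f^2+g^2)-2kfg-r(f^2-g^2).$$
Then $rbP=\gamma H$, and \eqref{Dirac} reads $2\dot f=-\partial_gH$, $2\dot g=\partial_fH$. In polar coordinates, this is \eqref{Prufer}, and \eqref{divergence} follows by differentiation. Only the coefficients of $H$ contribute to $\dot H$, which gives \eqref{conservation}. Finally, differentiating \eqref{Prufer} yields
$$\frac{\ddot\psi}{\psi}=\Lambda^2\big(1-U^{-2}+(U^{-1}-\cos\varphi)^2\big)-rw\sin\theta,$$
and \eqref{convexity} follows because $rw\le\Lambda$.
\end{proof}

\subsection{Identities for the metric}
If there are several shells, then $R,P,S,N$ without an index denote sums over all shells. We set
$$Z=q+2w-2.$$
This is a form of the quantity used in \cite{KS}.

\begin{lemma}[Metric identities]
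We have
\begin{gather}
\dot w=\tfrac12(1-w^2)-R,\qquad qw=\tfrac12(1-w^2)+P,\qquad (rbq)^{\cdot}=rb(2R-S),\label{metric}\\
\dot Z+(q+2-w)Z=-3(1-w)^2-S,\label{Z equation}\\
\tfrac32(1-w)\big(w-\tfrac13\big)=P-wZ.\label{deficit}
\end{gather}
In particular, for $\tau'\le\tau$,
\begin{equation}\label{w facts}
\dot w\le\frac12,\qquad w(\tau')-w(\tau)\le\int_{\tau'}^\tau R\le1+\frac{\tau-\tau'}2.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations in \eqref{metric} are \eqref{Einstein}. We differentiate the second and use \eqref{conservation} to get $\dot q=2R-S-q(q+w)$, which is the third. Substitution gives \eqref{Z equation} and \eqref{deficit}. The inequalities \eqref{w facts} follow from $R\geq0$ and $0<w\le1$.
\end{proof}

Note that \eqref{Buchdahl} means $w\geq\frac13$. If $S\geq0$ and $P\geq0$, then \eqref{Z equation} gives $Z\le0$, and \eqref{deficit} gives $w\geq\frac13$. This is the classical argument.

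\section{Dirac stars and their basic properties}

For use in the appendix, we also allow solutions on a half-line. A \emph{truncated star} is a single-shell solution on $(-\infty,T]$ with $k\geq300$ and \eqref{center}, such that $f>0$ on $(-\infty,T)$ and $f(T)=0$. No normalization is imposed on it. Whenever $f>0$, we choose $|\theta|<\pi$. At a zero of $f$, we have $\dot\theta=2r(E/b+1)>0$. Therefore a truncated star satisfies
\begin{equation}\label{node}
\theta(T)=\pi,\qquad \sin\varphi(T)>0,\qquad \dot\psi(T)<0,\qquad P(T)>0.
\end{equation}

We define
$$\cE=\int_{-\infty}^\tau rbR,\qquad Q=\int_{-\infty}^\tau rbN,\qquad \tilde b=b+\frac{Q}{\lambda r},\qquad B=\sum_j\frac{N_j}{\Lambda_j}\le\frac N\lambda.$$
The next lemma shows that $\log b$ is uniformly Lipschitz and that $b$ is almost monotone.

\begin{lemma}[Regularity of Dirac stars]\label{regularity lemma}
Consider a Dirac star or a truncated star. At every $\tau$ with $\lambda(\tau)\geq300$, we have
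\begin{gather}
|q|\le30,\qquad \int_{\tau-1}^\tau N\le C,\qquad B\le C,\label{regularity}\\
b\le\tilde b\le\Big(1+\frac{20}\lambda\Big)b,\qquad \dot{\tilde b}\geq\frac{\cE}{2r}.\label{monotonicity}
\end{gather}
\end{lemma}

\begin{proof}
We integrate the second identity in \eqref{divergence} from the center and sum over the shells. Since $|\dot\alpha_j|\le\frac12$ and $\Lambda_j\geq1$, we get
\begin{equation}\label{Q inequality}
\frac34Q\le\cE-\frac12\sum_j\gamma_j\psi_j^2\sin\varphi_j\le\cE+\frac{\dot Q}{2\lambda}.
\end{equation}
By \eqref{center}, the function $r\dot b=rbq$ vanishes at the center. Hence \eqref{metric} and $|S|\le N$ give
\begin{equation}\label{Komar}
2\cE+Q\geq r\dot b\geq2\cE-Q\geq\frac{\cE}2+\frac Q8-\frac{\dot Q}{\lambda}.
\end{equation}
Since $0\le\dot\lambda\le\lambda$, it follows that, wherever $\lambda\geq16$,
\begin{equation}\label{tilde b}
\frac{\cE}2\le r\dot{\tilde b}\le2\cE+Q+\frac{\dot Q}\lambda.
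\end{equation}

Now let $\lambda(\tau)\geq80$. Then \eqref{tilde b} holds on $[\tau-1,\tau]$, and so $\cE(\tau-1)\le2r\tilde b(\tau)$. By \eqref{w facts} and the monotonicity of $r\tilde b$, we also have $\cE(\tau)-\cE(\tau-1)\le\frac32r\tilde b(\tau)$. Thus
$$\cE\le4r\tilde b\qquad\text{on }\{\lambda\geq80\}.$$

We claim that $\Theta=Q/(r\tilde b)$ is less than $16$ on this set. At a point where $\Theta=16$, we have $\cE\le Q/4$. Then $\dot Q\geq\lambda Q$ by \eqref{Q inequality}, and $r\dot{\tilde b}\le\frac52\dot Q/\lambda$ by \eqref{tilde b}. Consequently,
$$\frac{\dot\Theta}{\Theta}\geq\frac{\dot Q}{Q}\Big(1-\frac{40}\lambda\Big)-1>0.$$
So $\Theta$ cannot return below $16$ once it has reached this value. For a Dirac star, $Q$ is bounded by the normalization, and $\Theta\to0$ at infinity. For a truncated star, \eqref{node} and the first inequality in \eqref{Q inequality} give $\Theta(T)\le\frac{16}3$. This proves the claim.

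The claim says that $Q\le16rb+16Q/\lambda$. Hence $Q\le20rb$, $\tilde b\le(1+20/\lambda)b$ and $\cE\le5rb$. By \eqref{Komar}, $|q|\le30$ on $\{\lambda\geq80\}$. If $\lambda(\tau)\geq300$, then $rb$ varies by a bounded factor on $[\tau-1,\tau]$, so the bound on $Q$ gives the bound on $\int N$. Finally, $B\le N$ and $|(rbB)^{\cdot}|\le2rbN$ by \eqref{divergence}. Therefore $B(\tau)\le C$.
\end{proof}

The next two lemmas concern a single shell with large $|k|$. By \eqref{convexity}, for $\epsilon\le v\le1$,
\begin{equation}\label{convexity 2}
\ddot\psi\geq\tfrac14v\Lambda^2\psi\qquad\text{wherever }V\geq v.
\end{equation}

\begin{lemma}[Decay in the forbidden region]\label{barrier lemma}
Suppose that a single-shell solution satisfies \eqref{regularity} at all points. If $V\geq v$ on $[\tau-d,\tau+d]$, where $\epsilon\le v\le1$ and $0<d\le1$, then
$$R(\tau)\le N(\tau)\le\frac{C\mu}{\sinh(2\mu d)},\qquad \mu=\tfrac12\sqrt v\,\Lambda(\tau-d).$$
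\end{lemma}

\begin{proof}
By \eqref{convexity 2}, $\psi(\tau+t)+\psi(\tau-t)\geq2\psi(\tau)\cosh\mu t$ for $0\le t\le d$. Hence
$$\int_{\tau-d}^{\tau+d}\psi^2\geq\psi(\tau)^2\,\frac{\sinh(2\mu d)}{2\mu}.$$
On this interval, $N/\psi^2$ varies by a bounded factor, and $\int N\le C$.
\end{proof}

\begin{lemma}[The inner region]\label{inner lemma}
For a single-shell Dirac star or a truncated star with large $|k|$, there is a first point $\tau_1$ at which $V=\epsilon$. For $\tau\le\tau_1$, we have $b\le2b(0)$ and
$$1-w+|q|+\int_{-\infty}^\tau N\le Ce^{-(\tau_1-\tau)/2\epsilon}.$$
\end{lemma}

\begin{proof}
At the center, $V\to\infty$ and $\psi,\dot\psi\to0$. As long as $V\geq\epsilon$, the function $e^{\tau/2\epsilon}(\dot\psi-\psi/2\epsilon)$ is non-decreasing by \eqref{convexity 2}, and so $\dot\psi\geq\psi/2\epsilon$. By the normalization or by \eqref{node}, this cannot hold everywhere. Thus $\tau_1$ exists.

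For $\tau\le\tau_1$, we get $\dot N/N\geq\epsilon^{-1}-31\geq1/2\epsilon$. Together with \eqref{regularity}, this bounds $\int_{-\infty}^\tau N$ as stated. Since $R\le N$ in this region, \eqref{w facts}, \eqref{Komar} and \eqref{monotonicity} give $1-w+|q|\le C\int_{-\infty}^\tau N$. Integrating $q$, we obtain $b\le e^{C\epsilon}b(0)\le 2b(0)$.
\end{proof}

\section{Comparison with kinetic matter}

\subsection{The auxiliary kinetic state}
We now build a kinetic state from the metric of a Dirac star. For the $j$-th shell, we take particles with angular momentum $|k_j|$. Where $U_j\le1$, we put them on the level $E_j$ of the Hamiltonian \eqref{Hamiltonian}, with both signs of $\xi$ equally populated. Where $U_j>1$, we give them $\xi=0$. We choose their number so that their energy density equals that of the shell. With $h_j=\min\{U_j,1\}$, their velocities satisfy $v_r^2=1-h_j^2$ and $1-|v|^2=h_j^2\cos^2\alpha_j$. The kinetic counterparts of $P$ and $S$ are therefore
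$$P^{\cl}=\sum_jR_j(1-h_j^2)\geq0,\qquad S^{\cl}=\sum_jR_jh_j^2\cos^2\alpha_j\geq0.$$
This state serves only for comparison, and need not solve the Vlasov equation.

\begin{proposition}[Quantum and kinetic stress tensors]\label{comparison}
Consider a Dirac star or a truncated star, and an interval $I=[\tau_a,\tau_b]$ with $\lambda_a=\lambda(\tau_a)\geq300$. For a Lipschitz function $\chi\geq0$ on $I$, let
$$\Err(\chi)=\frac1{\lambda_a}\int_I(\chi+|\dot\chi|)N+(\chi B)(\tau_a)+(\chi B)(\tau_b).$$
Then
\begin{align}
\int_I\chi S&\geq\int_I\chi S^{\cl}-C\,\Err(\chi),\label{comparison S}\\
\int_I\chi P&\geq-C\,\Err(\chi),\label{comparison P}\\
\Big|\int_I\chi(P-P^{\cl})\Big|&\le C\,\Err(\chi)+\frac{C}{\sqrt{\lambda_a}}\int_I\chi N.\label{comparison P2}
\end{align}
\end{proposition}

\begin{proof}
We argue for each shell, omit its index, and sum at the end. Let $\phi$ be Lipschitz. We multiply \eqref{divergence} by $\phi/(rb)$ and integrate by parts, as in Agmon's method \cite{Ag}. Since $|q|\le30$, this gives
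\begin{equation}\label{parts}
\Big|\int_I\phi\Delta\Big|+\Big|\int_I\phi N\sin\varphi\Big|\le C\int_I(|\phi|+|\dot\phi|)\frac N\Lambda+\sum_{\partial I}|\phi|\frac N\Lambda.
\end{equation}
The functions $h$ and $\alpha$ are uniformly Lipschitz. By \eqref{PS},
\begin{align*}
S+h\cos^2\alpha\,\Delta+\sin\alpha\cos\alpha\,N\sin\varphi&=R\cos^2\alpha\,\big(hU+(U-h)\cos\varphi\big)\geq S^{\cl},\\
P+\Delta&=R(1+U)(1-\cos\varphi)\geq0,\\
P-h\Delta-P^{\cl}&=-R(U-1)_+(1+\cos\varphi).
\end{align*}
With \eqref{parts}, the first two lines prove \eqref{comparison S} and \eqref{comparison P}. For \eqref{comparison P2}, let $\zeta=\min\{1,\sqrt{\lambda_a}(U-1)_+\}$. Then
$$|\dot\zeta|\le C\sqrt{\lambda_a},\qquad R(U-1)_+\le\zeta\Delta+N/\sqrt{\lambda_a}.$$
We conclude from the third line by using \eqref{parts} with $\phi=\chi h$ and $\phi=\chi\zeta$.
\end{proof}

\subsection{The Buchdahl bound with an error term}
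The integrating factor for \eqref{Z equation} is
$$\omega(\tau',\tau)=\exp\Big(-\int_{\tau'}^\tau(q+2-w)\Big).$$
For $\tau'\le\tau$ with $\lambda(\tau')\geq300$, Lemma \ref{regularity lemma} gives
$$e^{-32(\tau-\tau')}\le\omega(\tau',\tau)\le\frac{b(\tau')}{b(\tau)}e^{-(\tau-\tau')}\le\frac54e^{-(\tau-\tau')}.$$
By \eqref{Z equation},
\begin{equation}\label{Z formula}
Z(\tau)=\omega(\tau_a,\tau)Z(\tau_a)-\int_{\tau_a}^\tau\omega(\cdot,\tau)\big(3(1-w)^2+S\big).
\end{equation}
If $\lambda(\tau_a)\geq300$, we may apply \eqref{comparison S} with $\chi=\omega(\cdot,\tau)$ to obtain
\begin{equation}\label{Z bound}
Z(\tau)\le-\int_{\tau_a}^\tau\omega(\cdot,\tau)\big(3(1-w)^2+S^{\cl}\big)+C\Big(e^{-(\tau-\tau_a)}+\frac1{\lambda(\tau_a)}+B(\tau)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general theorem}]
Fix $\tau$ and let $\delta=\lambda(\tau)^{-1/3}$. Since $2m/r<1$, we may assume that $\delta$ is small. Let $\chi$ be the tent function of height one on $[\tau,\tau+2\delta]$. By \eqref{comparison P} and \eqref{regularity},
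\begin{equation}\label{tent}
\int\chi=\delta,\qquad \int\chi P\geq-C\delta^2,\qquad\int\chi B\le C\delta^3.
\end{equation}
We use \eqref{Z bound} with $\tau_a=\tau+\log\delta$, for which $\lambda(\tau_a)\geq\delta^{-2}$. It gives $Z\le C(\delta+B)$ on the support of $\chi$. Hence, by \eqref{deficit},
$$\int\chi\,(1-w)\big(w-\tfrac13\big)\geq-C\delta^2.$$
So $w\geq\frac13-C\delta$ at some point of $[\tau,\tau+2\delta]$. Since $\dot w\le\frac12$, we conclude that
\begin{equation}\label{w general}
w(\tau)\geq\tfrac13-C\lambda(\tau)^{-1/3},
\end{equation}
which proves the theorem.
\end{proof}

\begin{remark}\label{truncated remark}
For a truncated star, the same proof gives \eqref{w general} when $\tau\le T-2k^{-1/3}$. At $T$, we have $30w\geq qw>\frac12(1-w^2)$ by \eqref{node}, so $w(T)\geq\frac1{61}$. Since $\dot w\le\frac12$, every truncated star with large $k$ satisfies $w\geq\frac1{100}$.
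\end{remark}

\subsection{A bound of Weyl type}
Near $V=0$, the phase space area below the energy $E$ is proportional to $\int\Lambda\sqrt{(-V)_+}\,d\tau$. For a solution without nodes, we prove the following local bound on this area by Sturm's method.

\begin{lemma}[Phase space area for ground states]\label{Weyl lemma}
Suppose that a single-shell solution on $\mathbb R$ satisfies \eqref{regularity} at all points, with $k>0$ and $f>0$. If $V\le-a^2$ on an interval $J$, where $a>0$, then
\begin{equation}\label{Weyl}
a\int_J\Lambda\le8.
\end{equation}
Moreover, at every point,
\begin{equation}\label{ground bounds}
V\geq-C\epsilon,\qquad|\varphi|\le C\sqrt{V_++\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\varphi|<\frac{3\pi}2$, and so $1-\cos\varphi\geq\varphi^2/25$. Since $\dot\alpha\le0$ and $U^{-1}\geq1-V$, \eqref{Prufer} yields
$$\dot\varphi\geq2\Lambda\Big(\frac{\varphi^2}{25}-V\Big).$$
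On $J$, the derivative of $\arctan(\varphi/5a)$ is therefore at least $2a\Lambda/5$. This proves \eqref{Weyl}. If $V(\tau)=-2a^2$, then $V\le-a^2$ on an interval of length $a^2/31$, because $|\dot V|\le31$. Thus $ka^3\le C$, which is the first bound in \eqref{ground bounds}.

For the second, let $a^2=V_+(\tau)+31\epsilon$, so that $V\le a^2$ on $[\tau-\epsilon,\tau+\epsilon]$. On this interval, $\dot\varphi\geq k\varphi^2/25$ wherever $|\varphi|\geq8a$. If $|\varphi(\tau)|\geq8a$, then $\varphi$ blows up, forward or backward, within the time $25/(8ka)<\epsilon$. This is impossible.
\end{proof}

\section{Proof of the main theorem}

In this section, there is a single shell, and $o(1)$ refers to $|k|\to\infty$. Since $\lambda\geq|k|$, Lemma \ref{regularity lemma} holds at all points. We will often use
\begin{equation}\label{V dot}
q-w=2-3w+Z,\qquad\dot V=2-3w+Z+w\cos^2\alpha.
\end{equation}
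We first bound the compactness of all Dirac stars from above (Lemma \ref{upper lemma}), and then that of ground states from below (Lemma \ref{lower lemma}).

\begin{lemma}[Asymptotic upper bound on the compactness]\label{upper lemma}
Uniformly over all single-shell Dirac stars,
$$\min w\geq\tfrac13+\big(\tfrac29-o(1)\big)\ell.$$
\end{lemma}

\begin{proof}
Since $w\to1$ at both ends, $w$ attains its minimum at some $\tau_0$. It suffices to consider a sequence of stars with $|k|\to\infty$ and $w(\tau_0)\le\frac13+\ell$. By \eqref{w general} and $\dot w(\tau_0)=0$, we have
$$w(\tau_0)\to\tfrac13,\qquad R(\tau_0)\to\tfrac49.$$
As $|\dot V|\le31$, Lemma \ref{barrier lemma} forces $V(\tau_0)\le o(1)$. In particular, $B(\tau_0)\le1/|k|$. Letting $\tau_a\to-\infty$ in \eqref{Z bound}, we obtain
\begin{equation}\label{Z loss}
Z\le-\cL+\frac C{|k|}+CB,\qquad\cL(\tau)=\int_{-\infty}^\tau\omega(\cdot,\tau)\big(3(1-w)^2+S^{\cl}\big).
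\end{equation}

\medskip\noindent\textbf{\underline{Step 1} (The star contains a thin ultra-relativistic shell)}
Let $\delta=|k|^{-1/3}$, and let $\chi$ be the tent function on $[\tau_0,\tau_0+2\delta]$. Then \eqref{tent} holds, and $\frac14\le w\le\frac13+2\delta$ on the support of $\chi$. Hence \eqref{deficit} gives
\begin{equation}\label{wZ}
\int\chi wZ\geq-C\delta^2.
\end{equation}
Since $\cL\geq c\cL(\tau_0)$ on this support, \eqref{Z loss} and \eqref{wZ} imply $\cL(\tau_0)\le C\delta$. Thus there is $\tau'\in[\tau_0-\sqrt\delta,\tau_0]$ with $w(\tau')=1-o(1)$. By \eqref{w facts},
$$\int_{\tau'}^{\tau_0}R\geq\frac12.$$

On the other hand, $\int_{\tau'}^{\tau_0}S^{\cl}\le C\cL(\tau_0)\to0$. We also have $\int_{\tau'}^{\tau_0}P^{\cl}\to0$. Indeed, $|P|\le C$ by \eqref{metric}, and we may apply \eqref{comparison P2} with a cut-off of width $O(\sqrt\delta)$ that equals one on $[\tau',\tau_0]$. Since $V$ and $\log\cos\alpha$ are uniformly Lipschitz, these three facts and $V(\tau_0)\le o(1)$ show that
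$$V(\tau_0)\to0,\qquad\cos\alpha\to0\quad\text{uniformly on }[\tau_0-1,\tau_0+1].$$
On this interval, it follows that $\Lambda=(1+o(1))|k|$ and $\int|S|\to0$.

By \eqref{Z loss}, $Z(\tau_0)\le C/|k|$. By \eqref{wZ}, $Z\geq-C\delta$ somewhere in $[\tau_0,\tau_0+2\delta]$. Therefore \eqref{Z equation} yields
\begin{equation}\label{Z small}
|Z(\tau)|\le o(1)+C|\tau-\tau_0|\qquad\text{for }|\tau-\tau_0|\le1.
\end{equation}

\medskip\noindent\textbf{\underline{Step 2} (Negative pressure is negligible)}
By \eqref{V dot}, \eqref{Z small} and $\dot w\le\frac12$, there is a universal $d>0$ such that
$$q-w\geq\tfrac12,\qquad\dot V\geq\tfrac12,\qquad|S|\le\tfrac14R\qquad\text{on }[\tau_0,\tau_0+3d].$$
By \eqref{conservation}, $rbP$ is non-increasing on this interval. Moreover, $V\geq d/4$ on $[\tau_0+d,\tau_0+3d]$. Lemma \ref{barrier lemma} therefore gives $|P|\le R+N\le e^{-c|k|}$ at $\tau_0+2d$. Hence
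\begin{equation}\label{P at minimum}
-Ce^{-c|k|}\le P(\tau_0)\le C\ell,
\end{equation}
where the upper bound comes from \eqref{deficit} and $Z(\tau_0)\le C/|k|$.

\medskip\noindent\textbf{\underline{Step 3} (The length of the tail)}
Fix a small $\eta>0$, and let $J=[\tau_0-(\frac12-\eta)\ell,\tau_0]$. We claim that
\begin{equation}\label{tail mass}
\int_JR\to0.
\end{equation}

Suppose first that $V(\tau_0)\geq\frac12(1-\eta)\ell$. By \eqref{V dot} and \eqref{Z small}, we have $|\dot V|\le1+o(1)$ for $|\tau-\tau_0|\le\ell$. Thus $V\geq\eta\ell/8$ within distance $\eta\ell/4$ of $J$. Since $|k|\ell^{3/2}=\log|k|$, Lemma \ref{barrier lemma} gives $\int_JR\le C|k|^{-c_\eta}\log|k|$.

Suppose next that $V(\tau_0)<\frac12(1-\eta)\ell$. On $J$, we define
$$D(\tau)=\ell+\int_\tau^{\tau_0}R,\qquad\Phi=R+\frac D\epsilon.$$
By \eqref{conservation} and \eqref{P at minimum}, $|P|\le CD$ on $J$. Therefore
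$$\sin^2\varphi\le2(1-\cos\varphi)=2(1-U^{-1})+\frac{2P}N\le2V_++\frac{CD}R.$$
We insert this into $\dot R=-2R(\Lambda\sin\varphi+q)$. Since $|k|\sqrt{DR}\le\Phi/\epsilon$, we get
\begin{equation}\label{Gronwall}
-\dot\Phi\le\Big(2\Lambda\sqrt{2V_+}+\frac C\epsilon\Big)\Phi,\qquad\Phi(\tau_0)\le\log|k|.
\end{equation}
Let $\eta'>0$, and let $[\tau,\tau_0]\subset J$ be an interval on which $D\le\eta'$. There, $w\le\frac13+\eta'$ by \eqref{w facts}, and so $\dot V\geq1-4\eta'$. If $\eta'$ is small enough in terms of $\eta$, then
\begin{align*}
\int_\tau^{\tau_0}2\Lambda\sqrt{2V_+}&\le\frac{1+o(1)}{1-4\eta'}\cdot\frac{4\sqrt2}3|k|\,V_+(\tau_0)^{3/2}\\
&\le\frac{1+o(1)}{1-4\eta'}\cdot\frac23(1-\eta)^{3/2}\log|k|\le\Big(\frac23-\frac\eta2\Big)\log|k|.
\end{align*}
Since $\ell/\epsilon=o(\log|k|)$, integration of \eqref{Gronwall} gives $D(\tau)\le\epsilon\Phi(\tau)\le|k|^{-\eta/3}$. By continuity, this holds on all of $J$. This proves \eqref{tail mass}.

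\medskip\noindent\textbf{\underline{Step 4} (Conclusion)}
By \eqref{tail mass} and \eqref{w facts}, $w=\frac13+o(1)$ on $J$. Hence
$$\cL(\tau_0)\geq\big(\tfrac43-o(1)\big)\big(\tfrac12-\eta\big)\ell.$$
We combine this with \eqref{deficit}, \eqref{Z loss} and \eqref{P at minimum}. As $1/|k|=o(\ell)$, we obtain
$$w(\tau_0)-\tfrac13\geq\big(\tfrac49-o(1)\big)\big(\tfrac12-\eta\big)\ell.$$
The lemma follows because $\eta$ is arbitrary.
\end{proof}

\begin{lemma}[Asymptotic lower bound on the compactness]\label{lower lemma}
Uniformly over all ground states with $E/b(0)\geq k$,
$$\min w\le\tfrac13+\big(\tfrac29+o(1)\big)\ell.$$
\end{lemma}

\begin{proof}
Let $\tau_1$ be as in Lemma \ref{inner lemma}. On $(-\infty,\tau_1+1]$, we have $b/E\le C/k$, and $U\geq\frac12$ by \eqref{ground bounds}. Thus $\cos\alpha\le C/k$ and $\int|S|\le C/k$ on this half-line. We let $\tau_a\to-\infty$ in \eqref{Z formula} and use Lemma \ref{inner lemma}. For $\tau_1\le\tau\le\tau_1+1$, this gives
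\begin{equation}\label{Z ground}
|Z(\tau)|\le C\epsilon+\int_{\tau_1}^\tau3\,\omega(\cdot,\tau)(1-w)^2\le C(\epsilon+\tau-\tau_1).
\end{equation}
We fix a small $\eta>0$.

\medskip\noindent\textbf{\underline{Step 1} (A thin shell forms)}
Since $V(\tau_1)=\epsilon$ and $V\geq-C\epsilon$, there is $\tau'\in[\tau_1,\tau_1+C\epsilon]$ with $\dot V(\tau')\geq-\frac12$. By \eqref{V dot} and \eqref{Z ground}, $w(\tau')\le\frac56+o(1)$.

Suppose that $w\geq\frac13+\eta$ on $I=[\tau',\tau'+t]$, where $t\le c\eta$ and $c$ is small. Then $w\le\frac9{10}$ on $I$, and \eqref{deficit} and \eqref{Z ground} give $P\geq\eta/10$. By \eqref{Prufer}, $1/N\le5\dot\theta/(\eta k)$ on $I$. We also have $\dot\theta\le\dot\varphi$ and $V\le C(t+\epsilon)$ there. The Cauchy-Schwarz inequality and \eqref{ground bounds} therefore yield
$$t^2\le\int_IN\int_I\frac1N\le\frac{C}{\eta k}\sqrt{t+\epsilon}.$$
Hence $t\le C_\eta\epsilon$. So, for large $k$, there is $\tau_2\in[\tau_1,\tau_1+C_\eta\epsilon]$ with $w(\tau_2)\le\frac13+\eta$.

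\medskip\noindent\textbf{\underline{Step 2} (Decay outside the shell)}
On $[\tau_2,\tau_2+\eta]$, we have $w\le\frac13+2\eta$, and hence $\dot V\geq1-C\eta$. Since $V(\tau_2)\geq-C\epsilon$, we can choose $\tau_3=\tau_2+C\epsilon$ such that
$$\epsilon+(1-C\eta)(\tau-\tau_3)_+\le V(\tau)\le C\eta\qquad\text{on }[\tau_3-\epsilon,\tau_2+\eta].$$
By Lemma \ref{barrier lemma}, $R(\tau_3)\le Ck^{2/3}$ and $R(\tau_3+\frac\eta2)\le e^{-c_\eta k}$. By \eqref{convexity},
$$\ddot\psi(\tau_3+t)\geq\beta^2t\,\psi(\tau_3+t)\quad\text{for }0\le t\le\tfrac\eta2,\qquad\beta=\sqrt2\,(1-C\eta)k.$$
Positive constants and the function $\exp(-\frac23\beta t^{3/2})$ satisfy the opposite inequality for $t>0$. The maximum principle gives
$$\psi(\tau_3+t)\le\psi(\tau_3)e^{-\frac23\beta t^{3/2}}+\psi(\tau_3+\tfrac\eta2),$$
and consequently
$$R(\tau_3+t)\le Ck^{2/3}e^{-\frac43\beta t^{3/2}}+Ce^{-c_\eta k}.$$
Let $\tau_*=\tau_3+t_*$ with $t_*=(\frac12+C_1\eta)\ell$. For a large universal constant $C_1$, we have $\frac43\beta t_*^{3/2}\geq(\frac23+\eta)\log k$. Thus $R(\tau_*)\to0$.

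\medskip\noindent\textbf{\underline{Step 3} (Conclusion)}
Since $\epsilon=o(\ell)$, we have $0\le V(\tau_*)\le C\ell$ for large $k$. By \eqref{PS} and \eqref{ground bounds},
$$P(\tau_*)\le\tfrac12N(\tau_*)\varphi(\tau_*)^2=o(\ell).$$
Moreover, $3(1-w)^2\le\frac43+o(1)$ by \eqref{w general}, and $\tau_*-\tau_1=t_*+o(\ell)$. So \eqref{Z ground} gives $|Z(\tau_*)|\le(\frac23+C\eta)\ell$. We insert these bounds and $w(\tau_*)\le\frac13+2\eta$ into \eqref{deficit}. It follows that
$$w(\tau_*)-\tfrac13\le\big(\tfrac29+C\eta\big)\ell$$
for large $k$. The lemma follows because $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The required ground states exist by Proposition \ref{existence} below. By Lemmas \ref{upper lemma} and \ref{lower lemma}, they satisfy $\min w=\frac13+(\frac29+o(1))\ell$. Hence
$$\sup_r\frac{2m}r=1-(\min w)^2=\frac89-\Big(\frac4{27}+o(1)\Big)\ell.$$
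This gives the lower bound in \eqref{expansion}, and Lemma \ref{upper lemma} gives the upper bound.
\end{proof}

\appendix
\section{Ground states with large angular momentum}

We use the shooting and rescaling procedure of the numerical works \cite{FSY,LHHD}. The estimates for truncated stars make it rigorous for large $k$.

\begin{proposition}\label{existence}
There is $k_1$ such that, for all $k\geq k_1$ and $y_0>1$, there exist $G>0$ and a ground state with $E/b(0)=y_0$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $k$ and $y_0$. We first drop the normalizations, and set $E=\gamma=1$ and $b(0)=1/y_0$.

\medskip\noindent\textbf{\underline{Step 1} (The initial value problem)}
We write $f=r^kF_1$, $g=r^{k+1}F_2$ and $m=r^{2k+1}F_3$. The equations become
\begin{gather*}
rF_1'=O(r^2),\qquad rb'=O(r^2),\\
rF_2'+(2k+1)F_2=(b^{-1}-1)F_1+O(r^2),\\
rF_3'+(2k+1)F_3=b^{-2}F_1^2+O(r^2),
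\end{gather*}
where each $O(r^2)$ is $r^2$ times a smooth function of $r$ and the unknowns. The leading part is triangular, so the associated integral equations define a contraction for small $r$, in a suitably weighted maximum norm. Thus, for each $a\geq0$, there is a unique regular solution with $F_1(0)=a$. It depends continuously on $a$, and we extend it maximally with $w,b>0$.

Let $\mathcal A$ be the set of $a>0$ for which $f$ has a zero at some $r>0$. Such zeros are simple, so $\mathcal A$ is open. As $a\to0$, $f/a$ converges locally uniformly to a multiple of $\sqrt r\,J_{k-1/2}(r\sqrt{y_0^2-1})$, which changes sign. Hence $\mathcal A$ is not empty.

For $a\in\mathcal A$, the solution up to the first zero of $f$ is a truncated star. It satisfies \eqref{regularity}, \eqref{monotonicity} and, by Remark \ref{truncated remark}, $w\geq\frac1{100}$. In particular, $1/b\le\frac54y_0$.

\medskip\noindent\textbf{\underline{Step 2} ($\mathcal A$ is bounded)}
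Let $a\in\mathcal A$ and $r_0=1/(2y_0+2)$. The equation
$$\dot\theta=2\Big(\frac rb-r\cos\theta-k\sin\theta\Big)$$
preserves the inequality $|\theta|\le r/r_0$ for $r\le r_0$, and this inequality holds near the center. Hence $f>0$ for $0<r\le r_0$, and there
$$\big(\log(\psi/r^k)\big)^{\cdot}=k(\cos\theta-w)-r\sin\theta\geq-Cr^2.$$
It follows that $\psi\geq ca$ at $r=r_0$. On the other hand, $U\geq kb/r\geq k$ for $r\le r_0$. By Lemmas \ref{inner lemma} and \ref{regularity lemma}, $\psi^2=rbB\le C$ at $r=r_0$. Thus $a\le C$.

\medskip\noindent\textbf{\underline{Step 3} (The threshold solution)}
Let $a_*=\sup\mathcal A$, which does not belong to $\mathcal A$. Take $a_n\in\mathcal A$ with $a_n\to a_*$, and let $r_n>r_0$ be the first zeros. By the bounds above, on bounded parts of $[r_0,r_n]$ the solutions stay in a compact subset of $\{w>0,\ b>0\}$ that does not depend on $n$. If a subsequence of $r_n$ converged, then the solution for $a_*$ would extend past the limit and $f$ would vanish there. This is impossible, so $r_n\to\infty$. The solution for $a_*$ is therefore global, with $f>0$. It inherits \eqref{regularity}, \eqref{monotonicity} and $w\geq\frac1{100}$.

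By \eqref{monotonicity}, $b$ and $\tilde b$ have a common limit $b_\infty\in(0,\infty]$. Suppose that $b_\infty\le1$. Integrating $\dot{\tilde b}\geq\cE/(2r)$ to infinity gives $b\le1-c/r$ for large $r$. Hence $V\le-c/r$ for large $r$. Since $\Lambda\geq r$, this contradicts \eqref{Weyl} on distant unit intervals.

Thus $b_\infty>1$, and $V\geq c$ for large $r$. By Lemma \ref{barrier lemma}, $R\le N\le Ce^{-cr}$ there. Moreover, $b$ grows at most polynomially, because $q/w$ is bounded. Hence $m$, $\cE$ and $Q$ are bounded. By \eqref{Komar}, $b_\infty$ is finite.

Finally, the equations are invariant when $b$, $E$ and $\gamma\psi^2$ are all divided by $b_\infty$. This makes $b\to1$. Since only the product $\gamma\psi^2$ enters the Einstein equations, we can then normalize $(f,g)$ and define $G=\gamma/(2k)$.
\end{proof}

\end{document}
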